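\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jz}{\langle\zeta\rangle}

\begin{document}
\title[The Bergman metric and Gromov hyperbolicity]{The Bergman metric and Gromov hyperbolicity on pseudoconvex domains of finite type in $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bergman distance is Gromov hyperbolic on every smoothly bounded pseudoconvex domain of finite type in $\C^n$ that has holomorphic support functions. This covers all finite type domains defined by sums of squares of holomorphic functions, on which the Kobayashi distance need not be hyperbolic. The proof replaces Catlin's polydisks by polynomial polyhedra of bounded degree, and it gives an estimate of Balogh--Bonk type. We also show that finite type alone is not enough: the Bergman distance of an explicit real-analytic pseudoconvex domain in $\C^3$ is not Gromov hyperbolic.
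\end{abstract}

\maketitle

\section{Introduction}
Balogh and Bonk \cite{BB} proved that the Kobayashi and Bergman distances of a bounded strongly pseudoconvex domain are Gromov hyperbolic. A central problem since then has been whether this remains true for all smoothly bounded pseudoconvex domains of finite type. It does for convex domains (Zimmer \cite{Zim16}), in $\C^2$ (Fiacchi \cite{Fia}), for Levi corank one (Zhang \cite{Zha}) and for $\C$-convex domains (Sarkar \cite{Sar}). Wang \cite{Wan} and Li, Pu and Wang \cite{LPW} derived the first two results from distance estimates, and there are further approaches in \cite{WZ,GW}. In all these cases the classical invariant metrics are comparable, and their balls are modelled on polydisks like those of Catlin \cite{Cat89} and McNeal \cite{McN}.

Recently Edigarian \cite{Edi} showed that the Kobayashi distance of
\begin{equation}\label{edi}
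\{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}\subset\C^3
\end{equation}
is not Gromov hyperbolic. The invariant metrics of this domain are not all comparable, so the problem must be posed for each metric separately. For the Bergman distance $d_B$ we know of no earlier counterexample of finite type, and of no positive result beyond the polydisk setting. This paper supplies both. The positive results rest on the following notion, in which $\delta$ is the distance to $\partial\Omega$.

\begin{defn}\label{def}
A smoothly bounded pseudoconvex domain $\Omega\subset\C^n$ has \emph{Catlin polyhedra} if there are $N\in\mathbb N$ and $t_0>0$ with the following property. For each $x\in\Omega$ with $\delta(x)\le t_0$ there is a polynomial map $G_x:\C^n\to\C^N$ of degree at most $N$, with $G_x(x)=0$, such that the components $Q_\rho(x)$ of $\{|G_x|<\rho\}$ containing $x$ satisfy:
\begin{itemize}
\item[(P1)] $Q_1(x)\subset\Omega$, and $\delta(x)/N\le\delta\le N\delta(x)$ on $Q_1(x)$;
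\item[(P2)] there is a plurisubharmonic function $\lambda_x:\Omega\to[0,N]$ such that $\lambda_x-|G_x|^2$ is plurisubharmonic on $Q_1(x)$.
\end{itemize}
\end{defn}

The polydisks and weights of \cite{Cat89,McN,Cho} correspond to the case where $G_x$ is a polynomial automorphism of $\C^n$. In general $Q_1(x)$ may have nontrivial topology and may degenerate as $x\to\partial\Omega$. This freedom admits many more domains.

We say that $\Omega$ has \emph{holomorphic support functions} if there are $r_0,C>0$ such that every $p\in\partial\Omega$ admits a holomorphic function $S_p$ on the ball $\B(p,r_0)$, without zeros in $\Omega$, with $S_p(p)=0$, $|dS_p(p)|=1$ and $|S_p|\le C$.

\begin{thm}\label{exist}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain with holomorphic support functions. If $\Omega$ is of finite type, or if the support functions are affine, then $\Omega$ has Catlin polyhedra.
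\end{thm}

Support functions exist whenever $\Omega$ has local defining functions $\varphi\circ F$, with $F$ a holomorphic map into some $\C^m$ and $\varphi$ smooth and convex: one pulls back the complex tangent hyperplanes. Examples are $\sum|f_j|^2-1$ and $\re w+\sum|f_j|^2$. Support functions do not always exist \cite{KN}.

Let $\Omega$ have Catlin polyhedra. Denote by $x_t$ the point at depth $t$ on the inner normal at a boundary point nearest to $x$. For $x,y\in\overline\Omega$ put
\[
D(x,y)=\inf\big(\{t_0\}\cup\{t\in(0,t_0]:y_t\in Q_{1/2}(x_t)\}\big).
\]
Following \cite{BB,LPW}, for $x,y\in\Omega$ put
\[
g(x,y)=2\log\frac{D(x,y)+\delta(x)\vee\delta(y)}{\sqrt{\delta(x)\delta(y)}},\qquad a\vee b=\max\{a,b\}.
\]
We also consider the Azukawa distance $d_A$. Like the Kobayashi distance, it is not increased by holomorphic maps.

\begin{thm}\label{estimate}
Let $\Omega\subset\C^n$ be a domain of finite type with Catlin polyhedra. There is $C\ge1$ such that
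\[
C^{-1}g(x,y)-C\le d_B(x,y)\le Cg(x,y)+C
\]
for all $x,y\in\Omega$. The same holds for $d_A$.
\end{thm}

\begin{thm}\label{hyp}
Let $\Omega\subset\C^n$ have Catlin polyhedra. The following are equivalent:

(1) $\Omega$ is of finite type;

(2) $(\Omega,d_B)$ is Gromov hyperbolic;

(3) $(\Omega,d_A)$ is Gromov hyperbolic.

\noindent In particular, (2) and (3) hold on every smoothly bounded pseudoconvex domain of finite type with holomorphic support functions.
\end{thm}

\begin{cor}\label{ext}
Let $\Omega_1,\Omega_2$ be domains of finite type with Catlin polyhedra, equipped with their Bergman distances.

(1) The identity of $\Omega_1$ extends to a homeomorphism from $\overline\Omega_1$ onto the Gromov closure.

(2) Every quasi-isometric embedding $\Omega_1\to\Omega_2$ has a limit at each boundary point, and its boundary map is bi-H\"older for the Euclidean distances.

(3) There is $C$ such that $d_B(f(x),f(y))\le Cd_B(x,y)+C$ for every holomorphic map $f:\Omega_1\to\Omega_2$.
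\end{cor}

Our last theorem shows that finite type does not by itself imply hyperbolicity of $d_B$. On $\C^3$ put
\begin{gather*}
P=z_1z_2(w-z_1-z_2),\quad H_j=w^2z_j^2(3w-2z_j),\quad \sigma^2=|z_1|^2+|z_2|^2+|w|^2,\\
\Omega_\varepsilon=\big\{|w+1|^2+|P|^2(1+|z_1|^2+|z_2|^2)+\sigma^{12}+\varepsilon\im(H_2\overline{H_1})<1\big\}.
\end{gather*}

\begin{thm}\label{counter}
For every sufficiently small $\varepsilon>0$, $\Omega_\varepsilon$ is a bounded pseudoconvex domain with smooth real-analytic boundary, hence of finite type. There is $C$ such that for every $L>0$ some map $\Phi:[0,L]^2\to\Omega_\varepsilon$ satisfies
\[
C^{-1}|\xi-\xi'|-C\le d_B(\Phi(\xi),\Phi(\xi'))\le C|\xi-\xi'|,\qquad \xi,\xi'\in[0,L]^2.
\]
In particular, $(\Omega_\varepsilon,d_B)$ is not Gromov hyperbolic.
\end{thm}

\begin{rmk}
(1) Theorem \ref{hyp} applies to \eqref{edi}, although the Kobayashi distance of that domain is not hyperbolic. By the comparability of the metrics \cite{Cat89,Cho,NPZ}, it also recovers the hyperbolicity theorems for the four classes listed at the beginning.

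(2) The dimension in Theorem \ref{counter} is the least possible, by \cite{Cat89,Fia}. The domain $\Omega_0$ is defined by a sum of squares, so $(\Omega_0,d_B)$ is hyperbolic. For small $\varepsilon>0$, Theorems \ref{hyp} and \ref{counter} show that $\Omega_\varepsilon$ has no Catlin polyhedra. Thus Catlin's construction does not extend to all domains of finite type, even in this generalized form.

(3) We do not know whether $d_A$ is hyperbolic on every domain of finite type.
\end{rmk}

Section \ref{sec2} collects the tools we need. In Section \ref{sec3} we construct the polyhedra, bound their diameters and study $D$. Theorems \ref{estimate} and \ref{hyp} and Corollary \ref{ext} are proved in Section \ref{sec4}, and Theorem \ref{counter} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}
\subsection{Notations}
Throughout, $n\ge2$, smooth means $C^\infty$, finite type is meant in the sense of D'Angelo, and psh stands for plurisubharmonic. We write $a\lesssim b$ if $a\le Cb$ with a uniform constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The positive constants $c,C$ may change from line to line. The unit disk is $\mathbb D$ and the unit ball of $\C^N$ is $\B^N$.

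\subsection{Boundary projection and weights}
Let $\Omega$ be smoothly bounded and pseudoconvex, with inner unit normal $\nu$. For $x\in\C^n$ choose a nearest point $\pi(x)\in\partial\Omega$. We take $t_0$ so small that on $\{\delta\le2t_0\}$ this point is unique and the signed distance $r$, negative in $\Omega$, is smooth. Then $x_t=\pi(x)+t\nu(\pi(x))$ satisfies $\delta(x_t)=t$ for $0<t\le t_0$.

The next lemma is Catlin's theorem \cite[Theorem 9.2]{Cat87}, combined with the compactness of $\partial\Omega$.

\begin{lemma}\label{catlin}
If $\Omega$ is of finite type, there are $\alpha\in(0,1)$ and $r_1>0$ with the following property. For all $x$ near $\partial\Omega$ and all small $t>0$ there is a psh function $\mu:\Omega\cap\B(x,2r_1)\to[0,1]$ such that $\mu-t^{-2\alpha}|z|^2$ is psh where $\delta<t$.
\end{lemma}

Local weights can be made global. If $\mu:\Omega\cap\B(x,2r_1)\to[0,M]$ is psh, then
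\begin{equation}\label{glue}
\max\{\mu,\ M(r_1^{-2}|z-x|^2-1)\},
\end{equation}
continued by its second entry, is a psh function on $\Omega$. It takes values in $[0,CM]$ and equals $\mu$ on $\Omega\cap\B(x,r_1)$.

We use H\"ormander's estimate in the following form; see \cite{Dem,Blo}.

\begin{lemma}\label{hor}
Let $\varphi$ be psh on a pseudoconvex domain in $\C^n$, or smooth and psh on a Stein manifold spread over $\C^n$. Let $\beta$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\beta\wedge\beta\le H\,i\partial\bar\partial\varphi$, where $H\ge0$ is locally bounded. Then $\bar\partial u=\beta$ has a smooth solution with $\int|u|^2e^{-\varphi}\le\int He^{-\varphi}$.
\end{lemma}

\subsection{The invariant metrics}
For a reproducing kernel Hilbert space $\mathcal H$ of holomorphic functions put $K_{\mathcal H}(z)=\sup\{|f(z)|^2:\|f\|\le1\}$. Where $K_{\mathcal H}>0$, put
\begin{equation}\label{berg}
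B_{\mathcal H}(z,X)=K_{\mathcal H}(z)^{-1/2}\sup\{|df(X)|:f(z)=0,\ \|f\|\le1\}.
\end{equation}
This is the pull-back of the Fubini--Study metric by an orthonormal basis of $\mathcal H$. For the Bergman space $A^2(Q)$ of a bounded open set $Q$ we write $K_Q$ and $B_Q$. The Bergman distance $d_B$ is the length distance of $B=B_\Omega$. Multiplying the extremal function for $K_Q(z)$ by a M\"obius transform of $h$ gives Lu's inequality
\begin{equation}\label{lu}
B_Q(z,X)\ge\frac{|dh(X)|}{1-|h(z)|^2}\qquad\text{for holomorphic }h:Q\to\mathbb D.
\end{equation}

The pluricomplex Green function $\mathcal G_\Omega(\cdot,z)$ is the supremum of the negative psh functions that are at most $\log|\cdot-z|+O(1)$ near $z$. The Azukawa metric \cite{Azu} is
\[
A(z,X)=\limsup_{\tau\to0}|\tau|^{-1}\exp\mathcal G_\Omega(z+\tau X,z),
\]
and $d_A$ is its length distance. This metric is defined on every complex manifold and is not increased by holomorphic maps. On a bounded domain it is upper semicontinuous and locally comparable to the Euclidean metric. We refer to \cite{JP} for these facts, and for the completeness of $d_B$ on smoothly bounded pseudoconvex domains.

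\subsection{Gromov hyperbolicity}
A metric space is \emph{Gromov hyperbolic} if, for some $C$ and all points $x_1,\dots,x_4$, the distances $d_{ij}=d(x_i,x_j)$ satisfy
\begin{equation}\label{four}
d_{12}+d_{34}\le(d_{13}+d_{24})\vee(d_{14}+d_{23})+C.
\end{equation}
The Gromov product is $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$. The Gromov boundary consists of the sequences with $(x_i|x_j)_o\to\infty$, two of them being identified when $(x_i|y_i)_o\to\infty$. A map $f$ is a \emph{quasi-isometric embedding} if $C^{-1}d(x,y)-C\le d(f(x),f(y))\le Cd(x,y)+C$. A quasi-geodesic is such an embedding of an interval.

\begin{lemma}\label{gromov}
(1) Every hyperbolic metric space embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}.

(2) In a geodesic hyperbolic space, a quasi-geodesic is at bounded Hausdorff distance from any geodesic with the same endpoints. The bound depends only on the constants involved \cite[III.H.1.7]{BH}.

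(3) Let $f:X\to Y$ be a quasi-isometric embedding of geodesic spaces, with $Y$ hyperbolic. Then $X$ is hyperbolic \cite[III.H.1.9]{BH}, and $1+(f(x)|f(y))_{f(o)}\asymp1+(x|y)_o$ \cite[Proposition 5.5]{BS}.
\end{lemma}

\subsection{Semialgebraic sets}\label{semi}
A family of semialgebraic sets has \emph{bounded complexity} if the ambient dimension and the number and degrees of the defining polynomials are bounded. The coefficients are arbitrary. For maps the term refers to their graphs. We use the following standard facts \cite[Chapters 2 and 9]{BCR}.

If the data have bounded complexity, so do intersections, images and connected components. A section of a map over its image can be chosen of bounded complexity, and so can a path joining two given points of a connected set. For a real function of bounded complexity on an interval, one can remove boundedly many points so that on each remaining interval it is real analytic, algebraic of bounded degree, and either constant or without critical points. Consequently, the part of a path of bounded complexity that lies in a ball of radius $t$ has length $O(t)$.

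We also need a qualitative form of the Bernstein inequality for algebraic functions; compare \cite{RY}.

\begin{lemma}\label{montel}
Let $Y$ be a connected complex manifold and $\varpi:Y\to\C^k$ a local biholomorphism. Let $f_j$ be holomorphic on $Y$ with $P_j(\varpi,f_j)=0$, where the $P_j$ are nonzero polynomials of bounded degree. Suppose that $(f_j)$ is pointwise bounded on a set $E$ such that $\varpi(E)$ is Zariski dense. Then $(f_j)$ is locally uniformly bounded on $Y$.
\end{lemma}
\begin{proof}
It suffices to find a locally uniformly bounded subsequence in each subsequence. After normalizing we may assume that $P_j\to P_\infty\ne0$. Let $a$ be the leading coefficient of $P_\infty$ in the last variable, and $Z=\{a\circ\varpi=0\}$. Take a compact connected set $K\subset Y\setminus Z$ containing a point of $E$. For large $R$, the polynomials $P_\infty(\varpi(y),\cdot)$, $y\in K$, have no zeros on the circle of radius $R$. The same is then true of $P_j$ for large $j$. Thus $|f_j|\ne R$ on $K$, and $|f_j|<R$ on $K$ if $R$ exceeds the bound at the point of $E$. Since $Y\setminus Z$ is connected, $(f_j)$ is locally uniformly bounded there. The maximum principle on small disks whose boundaries avoid $Z$ extends the bound across $Z$.
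\end{proof}

\section{Pseudoconvex domains with Catlin polyhedra}\label{sec3}
\subsection{Construction of polyhedra}
\begin{proof}[Proof of Theorem \ref{exist}]
The zero set of $S_p$ does not enter $\Omega$, so it is tangent to $\partial\Omega$ at $p$. We may therefore assume $dS_p(p)=\langle\cdot,\nu(p)\rangle$. Choose a small $r_1$, independent of $p$, such that on $\B(p,20r_1)$ we have $|dS_p-dS_p(p)|\le1/10$ and $r$ decreases in every direction $\tau\nu(p)$ with $|\arg\tau|\le\pi/4$.

Let $z\in\Omega\cap\B(p,3r_1)$. By Rouch\'e's theorem $S_p(z+\tau\nu(p))=0$ for some $|\tau|<10r_1$, and then $|\tau+S_p(z)|\le|\tau|/10$. As $z+\tau\nu(p)\notin\Omega$, we have $|\tau|\ge\delta(z)$ and $|\arg\tau|>\pi/4$. Hence $|\arg(-S_p(z))|\ge\pi/8$, and
\begin{equation}\label{supp}
\tfrac12\delta(z)\le|S_p(z)|\le2|z-p|,\qquad |S_p(z)+a|\gtrsim|S_p(z)|+a\quad(a\ge0).
\end{equation}

Fix $x\in\Omega$ close to $\partial\Omega$. For $p\in\partial\Omega\cap\B(x,r_1)$ put $f_p=S_p/S_p(x)-1$. In the affine case let $T_p=f_p$ and $\rho=r_1/4$. In the finite type case let $\rho=\delta(x)^\alpha$, and let $T_p$ be the Taylor polynomial of $f_p$ at $x$ of a fixed degree $m\ge1/\alpha$. Since $|S_p(x)|\ge\delta(x)/2$, in both cases
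\[
|f_p-T_p|\le1/4,\qquad|df_p-dT_p|\lesssim1\qquad\text{on }\B(x,\rho).
\]
The $T_p$ form a bounded subset of a space of bounded dimension. Choose among them a basis $T_{p_1},\dots,T_{p_k}$ of their span whose determinant has at least half the largest possible modulus. By Cramer's rule, every $T_p$ has coordinates of modulus at most $2$ in this basis. Set
\[
G_x=\big(8kT_{p_1},\dots,8kT_{p_k},(z-x)/\rho\big).
\]

On $\{|G_x|<1\}$ we have $|f_p|\le1/2$ for every $p$. Since $f_p(p)=-1$, this set misses $\partial\Omega$, so $Q_1(x)\subset\Omega$. For $z\in Q_1(x)$, \eqref{supp} gives
\begin{gather*}
\delta(z)\le2|S_{\pi(x)}(z)|\le3|S_{\pi(x)}(x)|\le6\delta(x),\\
\delta(x)\le2|S_{\pi(z)}(x)|\le4|S_{\pi(z)}(z)|\le8\delta(z).
\end{gather*}
This is (P1).

By \eqref{supp} the functions $h_p=(S_p-S_p(x))/(S_p+|S_p(x)|)$ are uniformly bounded on $\Omega\cap\B(x,2r_1)$, and $|dh_p(X)|\asymp|df_p(X)|$ on $Q_1(x)$. In the finite type case take $\mu$ from Lemma \ref{catlin} with $t=7\delta(x)$. In the affine case take $\mu=0$. For a large constant $C$, the Levi form of $C(\sum_i|h_{p_i}|^2+|z|^2+\mu)$ dominates that of $|G_x|^2$ on $Q_1(x)$. Now \eqref{glue} gives (P2).
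\end{proof}

\subsection{Local domains of comparison}
Parts (1) and (2) of the next lemma are a standard localization argument; compare \cite{Cat89,Blo}. Part (3) replaces the Bergman space by a space of finite dimension.

\begin{lemma}\label{loc}
Let $\Omega\subset\C^n$ be bounded and pseudoconvex, let $Q\subset\Omega$ be open, and let $G:Q\to\B^N$ be proper and holomorphic. Suppose that $\lambda:\Omega\to[0,N]$ is psh and that $\lambda-|G|^2$ is psh on $Q$. Let $y\in Q$ with $|G(y)|\le1/2$. The following hold, with constants depending only on $n$ and $N$.

(1) There is a negative psh function $\phi$ on $\Omega$ with $\phi=\log|G-G(y)|+O(1)$ on $Q$. In particular $A(y,X)\gtrsim|dG(X)|$.

(2) $K_\Omega(y)\asymp K_Q(y)$ and $B_\Omega(y,X)\asymp B_Q(y,X)\gtrsim|dG(X)|$.

(3) Suppose that $G$ is a polynomial map and $Q$ is a component of $\{|G|<1\}$. Let $\mathcal H$ be the space of entire functions with $\|f\|^2=\int_{\C^n}|f|^2(1+|G|^2)^{-n-2}<\infty$. Then $K_{\mathcal H}(y)>0$ and $B_\Omega(y,X)\asymp B_{\mathcal H}(y,X)$.
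\end{lemma}
\begin{proof}
Let $\chi$ be a smooth cut-off function on $\C^N$, equal to $1$ on $\{|\zeta|\le2/3\}$ and supported in $\{|\zeta|\le3/4\}$. Extend $\chi(G)$ by zero outside $Q$. There is $C$ such that $\chi(\zeta)\log|\zeta-\zeta_0|+C|\zeta|^2$ is psh whenever $|\zeta_0|\le1/2$. So $\phi=\chi(G)\log|G-G(y)|+C\lambda-C'$ satisfies (1) for a suitable $C'$.

Let $f\in A^2(Q)$. Apply Lemma \ref{hor} on $\Omega$ to $\beta=f\bar\partial(\chi(G))$ and $\varphi=2(n+1)\phi+\lambda$. On the support of $\beta$ the weight $\varphi$ is bounded, and we may take $H=C|f|^2$ there and $H=0$ elsewhere. We obtain $u$ with $\int|u|^2e^{-\varphi}\lesssim\|f\|^2$. Near $y$ the function $u$ is holomorphic and $e^{-\varphi}$ is at least a positive multiple of $|z-y|^{-2n-2}$. Hence $u(y)=0$ and $du(y)=0$. Thus $\chi(G)f-u\in A^2(\Omega)$ has the same $1$-jet at $y$ as $f$, and its norm is $\lesssim\|f\|$. Restriction from $\Omega$ to $Q$ does not increase norms. So (2) follows from \eqref{berg} and \eqref{lu}.

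For (3), repeat the argument on $\C^n$ with
\[
\varphi=(n+1)\log|G-G(y)|^2+\log(1+|G|^2).
\]
Here $i\partial\bar\partial\varphi\ge\frac14i\partial\bar\partial|G|^2$ on $Q$ and $e^{-\varphi}\gtrsim(1+|G|^2)^{-n-2}$ on $\C^n$. Moreover, the restriction $\mathcal H\to A^2(Q)$ has bounded norm. Hence $K_{\mathcal H}\asymp K_Q$ and $B_{\mathcal H}\asymp B_Q$ at $y$.
\end{proof}

\subsection{The diameter of a polyhedron}
Until the end of Section \ref{sec4}, $\Omega$ has Catlin polyhedra. The notation $Q_\rho(x)$ presupposes $\delta(x)\le t_0$.

\begin{prop}\label{diam}
There is $C_0$, independent of $x$, such that any two points of $Q_{1/2}(x)$ are joined in $Q_{1/2}(x)$ by a path whose Bergman and Azukawa lengths are at most $C_0$.
\end{prop}
\begin{proof}
Write $G=G_x$. Join the two points by a path $\gamma$ in $Q_{1/2}(x)$ of bounded complexity.

\emph{The Bergman length.} The space $\mathcal H$ of Lemma \ref{loc}(3) consists of polynomials of degree at most $N(n+2)$, because $|G|=O(|z|^N)$ at infinity. Let $f=(f_1,\dots,f_k)$ be an orthonormal basis. Up to a constant factor, the $B_{\mathcal H}$-length of $\gamma$ is the Euclidean length of the matrix-valued path $(f_i\bar f_j/|f|^2)\circ\gamma$. This path has bounded complexity and lies in the unit sphere, so its length is bounded. Now use Lemma \ref{loc}(3).

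\emph{The Azukawa length.} The fibres of $G$ in $Q_1(x)$ are compact analytic sets, hence finite. By Section \ref{semi} it suffices to treat a real-analytic arc $\gamma$ whose components are algebraic of bounded degree, and along which one component $h$ of $G$ satisfies $|dh(\gamma')|=\max_i|dG_i(\gamma')|>0$. Let $\Gamma$ be the compact Riemann surface of these algebraic functions. Its genus is bounded, and we regard $h$ and the $G_i$ as meromorphic functions of bounded degree on $\Gamma$. Let $\Sigma\subset\C$ consist of the critical values of $h$ and of the values of $h$ at the zeros and poles of those $dG_i/dh$ that are not identically zero. The cardinality of $\Sigma$ is bounded.

Let $y$ be a point of the arc with $\rho=\min\{1,\operatorname{dist}(h(y),\Sigma)\}>0$. The disk of radius $\rho$ about $h(y)$ lifts to $\Gamma$ through $y$. On this lift each nonconstant $dG_i/dh$ is holomorphic, has no zeros, has bounded valence, and has modulus at most $1$ at $y$. By Schottky's theorem for functions of bounded valence, it is uniformly bounded on the disk of half the radius. So, for a small constant $c$, the lift $\Delta$ of the disk of radius $c\rho$ lies in $\{|G-G(y)|<\rho/4\}$.

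Let $S$ be the component of $\{|G-G(y)|<1/2\}\subset\Gamma$ containing $y$. The continuation of $\gamma$ maps $S$ into $Q_1(x)$; it has no poles there because $Q_1(x)$ is bounded. Bounded valence gives $\int_{\{|G-G(y)|<t\}}|dG|^2\lesssim t^2$. Hence the Dirichlet integral of $\log|G-G(y)|$ over $\{\rho/4<|G-G(y)|<1/2\}$ is $O(\log(2/\rho))$. Therefore the capacity of $\Delta$ relative to $S$ is $\lesssim1/\log(2/\rho)$.

Let $\Delta'\subset\Delta$ be the concentric disk of half the radius, and let $-m$ be the minimum of $\mathcal G_S(\cdot,y)$ on $\partial\Delta'$. The set $\{\mathcal G_S(\cdot,y)\le-m\}$ lies in $\overline{\Delta'}$ and has capacity $2\pi/m$. Thus $m\gtrsim\log(2/\rho)$. Harnack's inequality in $\Delta\setminus\{y\}$ gives $\mathcal G_S(\cdot,y)\le c'\log\rho$ on $\partial\Delta'$, with a uniform $c'>0$. By the maximum principle,
\[
\mathcal G_S(\cdot,y)\le\log\frac{2|h-h(y)|}{c\rho}+c'\log\rho\qquad\text{on }\Delta'.
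\]
It follows that $A(\gamma,\gamma')\lesssim\rho^{c'-1}|dh(\gamma')|$ at $y$. The part of $h\circ\gamma$ within distance $t$ of $\Sigma$ has length $O(t)$. Summing over dyadic values of $\rho$ bounds the Azukawa length.
\end{proof}

\begin{lemma}\label{basic}
(1) There is $c_0>0$ such that, for both $d_B$ and $d_A$, the distance from $x$ to $\Omega\setminus Q_{1/4}(x)$ and the distance from $Q_{1/4}(x)$ to $\Omega\setminus Q_{1/2}(x)$ are at least $c_0$.

(2) $|\log(\delta(x)/\delta(y))|\lesssim1+d_B(x,y)\asymp1+d_A(x,y)$ for $x,y\in\Omega$.

(3) $B(x,X)\lesssim|X|/\delta(x)$ for $x\in\Omega$.

(4) If $\Omega$ is of finite type, then $|y-x|\lesssim\delta(x)^\alpha$ for $y\in Q_{1/2}(x)$.
\end{lemma}
\begin{proof}
(1) By Lemma \ref{loc}, both metrics are $\gtrsim|dG_x|$ on $Q_{1/2}(x)$.

(2) Suppose that two points are at distance less than $c_0$ for one of the two distances. Then either both lie in the compact set $\{z\in\Omega:\delta(z)\ge t_0\}$, or one lies in the polyhedron $Q_{1/4}$ of the other. By (P1) and Proposition \ref{diam}, their depths are comparable and their other distance is bounded. Now cut an almost shortest curve into pieces of length less than $c_0$.

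(3) We may assume $\delta(x)\le t_0$. For $f\in A^2(\Omega)$, Cauchy's estimate and (P1) give $\|\partial_Xf\|_{A^2(Q_1(x))}\lesssim|X|\|f\|/\delta(x)$. Therefore
\[
|df(X)|^2\lesssim K_{Q_1(x)}(x)|X|^2\|f\|^2/\delta(x)^2\qquad\text{at }x,
\]
and $K_{Q_1(x)}(x)\asymp K_\Omega(x)$ by Lemma \ref{loc}.

(4) For $x$ near $\partial\Omega$ consider $G=(G_x,(z-x)/\delta(x)^\alpha)$ on $Q_1(x)\cap\{|G|<1\}$. Lemma \ref{loc} applies with the weight $\lambda_x+C\mu$, where $\mu$ comes from Lemma \ref{catlin} with $t=2N\delta(x)$ and is extended by \eqref{glue}. Hence $B(x,X)\gtrsim\delta(x)^{-\alpha}|X|$ on $\Omega$. Integrate this along the path of Proposition \ref{diam} and use (P1).
\end{proof}

By (2), the length spaces $(\Omega,d_B)$ and $(\Omega,d_A)$ are proper, hence geodesic, and they are quasi-isometric. By (2) and (3), the normal segments parametrized by $\log t$ are quasi-geodesics with uniform constants.

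\subsection{The pseudodistance}
The next proposition takes the place of the engulfing property of polydisks. It is a coarse counterpart of the expansion condition of \cite{WZ}. Its last step is Liouville's theorem on an algebraic curve, which is used in \cite{Edi} for one explicit cubic.

\begin{prop}\label{engulf}
Let $\Omega$ be of finite type. For every $L>0$ there is $M\ge1$ such that $y_t\in Q_{1/2}(x_t)$ whenever $d_B(x,y)\le L$ and $M\delta(x)\le t\le t_0$.
\end{prop}
\begin{proof}
Otherwise there is a sequence of triples $(x,y,t)$ with $d_B(x,y)\le L$, $t\le t_0$, $t/\delta(x)\to\infty$ and $y_t\notin Q_{1/2}(x_t)$. We suppress the index and pass to subsequences freely. All bounds and limits refer to this sequence. Put $\delta_*=\delta(x)$, so that $\delta_*\to0$, and put $a=x_t-x$. Continuity of the normal gives:
\begin{equation}\label{shift}
\text{if }|z-x|\to0\text{ and }|r(z)|\lesssim\delta_*,\text{ then }z+a=z_t+o(t)\in\Omega.
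\end{equation}

\emph{Step 1: an algebraic arc.} By Lemma \ref{basic}(1) there are points $x=z^0,\dots,z^k=y$, with $k$ fixed, such that $z^{i+1}\in Q_{1/4}(z^i)$. On every $Q_{1/2}(z^i)$ we have $\delta\asymp\delta_*$ and $|z-x|\lesssim\delta_*^\alpha$. By \eqref{shift} and Lemma \ref{basic}(3), $d_B(y+a,y_t)\to0$. So $y+a\notin Q_{1/4}(x_t)$, by Lemma \ref{basic}(1).

Let $\widehat G=G_{x_t}(\cdot+a)$. Join $x$ to $y$ by $k$ arcs, each inside one $Q_{1/4}(z^i)$, and stop when $|\widehat G|$ first equals $1/4$. On one of the arcs, the real or imaginary part of a component of $\widehat G$ varies by at least a fixed $c>0$. Thus there are a point $z^*=z^i$ and a function $h$, equal to a component of $\widehat G$ times a unimodular constant, such that the image of
\[
E=Q_{1/4}(z^*)\cap(Q_{1/2}(x_t)-a)
\]
under $\re h$ contains a subinterval of $[-1,1]$ of length $c$.

The set $E$ has bounded complexity. By Section \ref{semi} we may assume that on a fixed interval $I$ there is a real-analytic map $\gamma:I\to E$ with $\re h(\gamma(s))=s$, whose components are algebraic of bounded degree. They continue analytically along every path that avoids a set of bounded cardinality. We may assume that these sets converge in the Riemann sphere to a finite set $\Sigma$, and that $\overline I\cap\Sigma=\emptyset$.

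The three maps
\begin{equation}\label{three}
(\gamma-z^*)/\delta_*^\alpha,\qquad G_{z^*}\circ\gamma,\qquad\widehat G\circ\gamma
\end{equation}
are algebraic of bounded degree and uniformly bounded on $I$. Fix an interior point $s_0\in I$. By Lemma \ref{montel} they are uniformly bounded on a disk about $s_0$. Cauchy's estimates give a smaller fixed disk $\Delta$ about $s_0$, with $\overline\Delta\cap\Sigma=\emptyset$, such that
\begin{equation}\label{disk}
\gamma(\Delta)\subset Q_{1/2}(z^*),\quad\gamma(\Delta)+a\subset Q_1(x_t),\quad|(h\circ\gamma)'|\ge1/2\ \text{ on }\Delta.
\end{equation}

\emph{Step 2: its continuation stays near the boundary.} Let $V\Subset\C\setminus\Sigma$ be a smoothly bounded domain containing $\overline I\cup\overline\Delta$. The continuation of $\gamma$ in $V$ is a holomorphic map on a connected pointed covering $Y\to V$. Its degree is at most a number $d$ independent of $V$. There are finitely many such coverings, so we may assume that $Y$ is fixed. By Lemma \ref{montel} the maps \eqref{three} are locally uniformly bounded on $Y$.

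Let $T(z,\bar z)$ be the Taylor polynomial of $r$ at $z^*$ of a fixed degree $m\ge1/\alpha$. Then $r(\gamma)-T(\gamma,\bar\gamma)=O(\delta_*)$ on compact subsets of $Y$. The function
\[
(s,s')\mapsto T\big(\gamma(s),\overline{\gamma(s')}\big)/\delta_*
\]
is holomorphic and algebraic of bounded degree on the product of $Y$ with its conjugate surface. By \eqref{disk} and (P1) it is uniformly bounded on the diagonal of $\Delta$, whose image $\{(s,\bar s):s\in\Delta\}$ is Zariski dense in $\C^2$. By Lemma \ref{montel} it is locally uniformly bounded. Hence $|r\circ\gamma|\lesssim\delta_*$ on each compact subset of $Y$. By \eqref{shift}, $\gamma+a$ eventually maps each such subset into $\Omega$.

\emph{Step 3: Liouville's theorem.} Let $u(s)$ be the sum of $\lambda_{x_t}(\gamma+a)$ over the points of $Y$ above $s$. On any given relatively compact open subset of $V$, this function is eventually defined and subharmonic, with $0\le u\le dN$. By \eqref{disk} and (P2), $u-|s|^2/4$ is subharmonic on $\Delta$. Let $V$ exhaust $\C\setminus\Sigma$ and take a diagonal limit in $L^1_{\rm loc}$. We obtain a bounded subharmonic function on $\C\setminus\Sigma$ that is strictly subharmonic on $\Delta$. But a bounded subharmonic function on $\C\setminus\Sigma$ is constant. This is a contradiction.
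\end{proof}

Note that $D(x,y)=D(\pi(x),\pi(y))$. Proposition \ref{engulf} gives
\begin{equation}\label{DL}
D(x,y)\le M(L)\,\delta(x)\qquad\text{whenever }d_B(x,y)\le L.
\end{equation}

\begin{lemma}\label{pseudo}
Let $\Omega$ be of finite type. For $a,b,c\in\partial\Omega$:

(1) $|a-b|^{1/\alpha}\lesssim D(a,b)\lesssim|a-b|$;

(2) $d_B(a_t,b_t)\lesssim1$ if $t>0$ and $D(a,b)\le t\le t_0$;

(3) $D(b,a)\lesssim D(a,b)$ and $D(a,c)\lesssim D(a,b)+D(b,c)$.
\end{lemma}
\begin{proof}
We may assume $a\ne b$.

(1) If $b_t\in Q_{1/2}(a_t)$, then $|a-b|\le2t+Ct^\alpha$ by Lemma \ref{basic}(4). This gives the first inequality. If $t=C|a-b|\le t_0$ with $C$ large, then $d_B(a_t,b_t)<c_0$ by Lemma \ref{basic}(3), so $D(a,b)\le t$. This gives the second.

(2) If $D(a,b)=t_0$, use compactness. Otherwise choose $t'\le2D(a,b)$ with $b_{t'}\in Q_{1/2}(a_{t'})$. Then $d_B(a_{t'},b_{t'})\le C_0$. For $t\ge M(C_0)t'$ the claim follows from Propositions \ref{engulf} and \ref{diam}. For $t'/2\le t\le M(C_0)t'$ it follows from Lemma \ref{basic}(3).

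(3) Put $t=D(a,b)\vee D(b,c)$. By (2), $d_B(a_t,c_t)\lesssim1$. By \eqref{DL}, both $D(a,c)$ and $D(c,a)$ are $\lesssim t$. The case $c=b$ gives the first assertion.
\end{proof}

\section{Estimate of the Bergman distance}\label{sec4}
Put $\widehat D(x,y)=D(x,y)+\delta(x)\vee\delta(y)$. If $\Omega$ is of finite type, $\widehat D$ also satisfies the two inequalities of Lemma \ref{pseudo}(3).

\begin{proof}[Proof of Theorem \ref{estimate}]
By Lemma \ref{basic}(2) it suffices to treat $d_B$.

\emph{Upper bound.} If $\delta(x)>t_0$, replacing $x$ by $x_{t_0}$ changes $d_B$ and $g$ by bounded amounts. So assume $\delta(x),\delta(y)\le t_0$, and put $t=\min\{\widehat D(x,y),t_0\}$. Go from $x$ to $x_t$, then to $y_t$, then to $y$. Lemmas \ref{basic}(3) and \ref{pseudo}(2) give
\[
d_B(x,y)\lesssim\log\frac t{\delta(x)}+1+\log\frac t{\delta(y)}\le g(x,y)+1.
\]

\emph{Lower bound.} Choose $x=z^0,\dots,z^k=y$ with $d_B(z^i,z^{i+1})\le1$ and $1\le k\le d_B(x,y)+1$. By Lemma \ref{basic}(2) and \eqref{DL}, $\widehat D(z^i,z^{i+1})\le C\delta(z^i)\le C^{i+1}\delta(x)$. Repeated use of the quasi-triangle inequality gives $\widehat D(x,y)\le C^k\delta(x)$ with a larger $C$. Reversing the chain gives $\widehat D(x,y)\le C^k\delta(y)$. Hence $g(x,y)\le2k\log C$.
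\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Statements (2) and (3) are equivalent by Lemmas \ref{basic}(2) and \ref{gromov}(3).

$(1)\Rightarrow(2)$. The function $g$ is nonnegative, and it is symmetric up to a bounded error. It satisfies the triangle inequality up to a bounded error, because $\widehat D(x,z)\delta(y)\lesssim\widehat D(x,y)\widehat D(y,z)$. For \eqref{four} we argue as in \cite{BB,LPW}. Write $\widehat D_{ij}=\widehat D(x_i,x_j)$. If, say, $\widehat D_{13}$ is the least of $\widehat D_{13},\widehat D_{14},\widehat D_{23},\widehat D_{24}$, then $\widehat D_{12}\lesssim\widehat D_{23}$ and $\widehat D_{34}\lesssim\widehat D_{14}$. So in every case
\[
\widehat D_{12}\widehat D_{34}\lesssim(\widehat D_{13}\widehat D_{24})\vee(\widehat D_{14}\widehat D_{23}),
\]
which is \eqref{four} for $g$.

For large $C$, the formula $g'(x,y)=\frac12(g(x,y)+g(y,x))+C$ for $x\ne y$ therefore defines a hyperbolic metric on $\Omega$. By Theorem \ref{estimate} and Lemma \ref{gromov}(1), the geodesic space $(\Omega,d_B)$ embeds quasi-isometrically in a geodesic hyperbolic space. So it is hyperbolic by Lemma \ref{gromov}(3).

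$(2)\Rightarrow(1)$. As in the convex and $\C$-convex cases \cite{Zim22,Sar}, we prove a power bound for the size of analytic disks.

\emph{Step 1.} There is $C_1\ge C_0$ with the following property. For every $L$ there is $M\ge2$ such that
\begin{equation}\label{fellow}
d_B(x_t,y_t)\le C_1\qquad\text{if }d_B(x,y)\le L\text{ and }M\delta(x)\le t\le t_0.
\end{equation}
Indeed, $\delta(y)\le t_0$ if $M$ is large. Consider the quadrilateral formed by geodesics $[x,y]$ and $[x_{t_0},y_{t_0}]$ and by the two normal segments. By Lemma \ref{gromov}(2) and the thinness of quadrilaterals, $x_t$ is at bounded distance from a point $z$ on one of the other three sides. Then $\delta(z)\asymp t$, and none of these constants depends on $L$. On $[x,y]$ we have $\delta\le C(L)\delta(x)$, so $z\notin[x,y]$ for large $M$. If $z=y_{t'}$, then $t'\asymp t$ and \eqref{fellow} follows. If $z\in[x_{t_0},y_{t_0}]$, then $z$, $x_t$ and $y_t$ lie in a fixed compact set, and \eqref{fellow} follows again.

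\emph{Step 2.} Put $R(t)=\sup\{|x-y|:\delta(x)\le t,\ d_B(x,y)\le C_1\}$. We claim that $R(t)\lesssim t^\kappa$ for some $\kappa>0$.

Let $t$ be small and let $x\ne y$ be as in the definition of $R(t)$. Put $R'=\sup\{|x-z|:d_B(x,z)\le2C_1\}$ and
\[
h=\frac{\langle\cdot-x,\,y-x\rangle}{R'|y-x|}.
\]
For $z$ on a geodesic $[x,y]$, Proposition \ref{diam} shows that $|h|<1$ on $Q_{1/2}(z)$. Lemma \ref{loc}(2), applied to $2G_z$, and \eqref{lu} give $B(z,X)\gtrsim|dh(X)|/(1-|h(z)|^2)$. Integrating along $[x,y]$, we get $\tanh^{-1}(|x-y|/R')\lesssim C_1$. So there is a point $z$ with $d_B(x,z)\le2C_1$ and $|x-z|\ge(1+c)|x-y|$, where $c>0$ is uniform.

Take $M$ from Step 1 for $L=2C_1$. Then $|x-z|\le|x_{Mt}-z_{Mt}|+Ct\le R(Mt)+Ct$. Thus
\[
(1+c)R(t)\le R(Mt)+Ct
\]
for small $t$. Iteration gives $R(t)\lesssim(1+c)^{-k}+M^kt$ as long as $M^kt$ is small. The claim follows on choosing $M^k\asymp t^{-1/2}$.

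\emph{Step 3.} Let $f:\mathbb D\to\Omega$ be holomorphic, with $x=f(0)$ near $\partial\Omega$. Let $\phi$ be the function of Lemma \ref{loc}(1) for $G=G_x$ and $y=x$. Then $\phi(f(\zeta))\le\log|\zeta|$, while $\phi\ge-C$ on $\partial Q_{1/2}(x)$. So $f(c)\in Q_{1/2}(x)$ for a uniform $c>0$, and $|f(c)-f(0)|\lesssim\delta(f(0))^\kappa$ by Step 2.

Now let $\gamma$ be a germ of a holomorphic curve at $p\in\partial\Omega$, with $|\gamma(\zeta)-p|\asymp|\zeta|^k$ and $|r(\gamma(\zeta))|\lesssim|\zeta|^l$. For a large $C$ and small $\rho>0$, the map $f(\zeta)=\gamma(\rho\zeta)+C\rho^l\nu(p)$ sends $\mathbb D$ into $\Omega$. Hence $\rho^k\lesssim\rho^{l\kappa}$, and $l/k\le1/\kappa$. So $\Omega$ is of finite type.

The last assertion of the theorem follows from Theorem \ref{exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
For a fixed base point $o$, the Gromov product for $g'$ is $-\log\widehat D(x,y)+O(1)$. Lemmas \ref{gromov}(3) and \ref{pseudo}(1) then show that the Gromov product for $d_B$ satisfies
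\[
1+(x|y)_o\asymp1+\log^+\frac1{|x-y|+\delta(x)\vee\delta(y)}.
\]
This proves (1). Applying it in both domains, together with Lemma \ref{gromov}(3), proves (2). Statement (3) follows from Lemma \ref{basic}(2), since $f$ does not increase $d_A$.
\end{proof}

\section{A real-analytic domain that is not Gromov hyperbolic}\label{sec5}
We now prove Theorem \ref{counter}. For fixed $w\ne0$, the set $\{P=0\}$ is a triangle of complex lines. The function $U=\im(H_2\overline{H_1})$ is harmonic on each line, but its conjugate has a period around the triangle. In this respect the example resembles the worm domain \cite{DF77}. The period unwinds the triangle into a long spiral close to the boundary. The number of turns and the logarithm of the depth will be the two coordinates of our squares.

\subsection{Pseudoconvexity}
Let $E$ be the vector of monomials of degree $6$, normalized so that $|E|=\sigma^6$. In this section we use the defining function
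\[
r=r_*+\varepsilon U,\qquad r_*=|(w+1,P,z_1P,z_2P,E)|^2-1.
\]

\begin{lemma}\label{psc}
For small $\varepsilon\ge0$, the function $r-r_*/2$ is psh on $\{\sigma<3\}$, and $\Omega_\varepsilon\Subset\{\sigma<2\}$ is a pseudoconvex domain with smooth real-analytic boundary.
\end{lemma}
\begin{proof}
We work on $\{\sigma<3\}$. Put $z_3=w-z_1-z_2$. For a vector $X=(X_1,X_2,X_3)$ put $a_j=z_j(w-z_j)X_j$ for $j=1,2$, and $P'=dP(X_1,X_2,0)$. Then $dH_j(X)=6w^2a_j+O(\sigma^4|X_3|)$, so the Levi form of $U$ is
\[
\mathcal L_U(X)=36|w|^4\im(a_2\bar a_1)+O(\sigma^8|X||X_3|).
\]
We have $|a_j|\lesssim\sigma|z_j||X|$, and a direct calculation gives
\[
a_1+a_2=-P'+z_3(z_1+z_2)(X_1+X_2).
\]
The largest of $|z_1|,|z_2|,|z_3|$ is comparable to $\sigma$. If it is $|z_3|$, then $|a_1a_2|\lesssim\sigma|P||X|^2$. If it is $|z_2|$, then
\[
|\im(a_2\bar a_1)|\le|a_1||a_1+a_2|\lesssim\sigma^2|X||P'|+\sigma|P||X|^2.
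\]
The case of $|z_1|$ is symmetric. Hence
\[
|\mathcal L_U(X)|\lesssim\sigma^5|X|\big(|X_3|+|dP(X)|+|P||X|\big).
\]
On the other hand,
\[
\mathcal L_{r_*}(X)\gtrsim|X_3|^2+|dP(X)|^2+|P|^2|X|^2+\sigma^{10}|X|^2.
\]
So $|\mathcal L_U|\lesssim\mathcal L_{r_*}$, which proves the first assertion.

For $\sigma\ge2$ we have $r\ge-1+\sigma^{12}-C\varepsilon\sigma^{10}>0$. For $0<|q|<3$, the bound $|U|\lesssim|w|^2$ gives
\[
\frac d{d\tau}\Big|_{\tau=1}\frac{r(\tau q)}\tau\ge|w|^2+11\sigma^{12}-9\varepsilon|U|>0.
\]
Also $dr(0)\ne0$. So $dr\ne0$ on $\{r=0\}$. Moreover, $\Omega_\varepsilon$ meets a ray from the origin exactly when $\re w<0$ on the ray, and then it meets the ray in an initial interval. Thus $\Omega_\varepsilon$ is connected.
\end{proof}

We fix such an $\varepsilon>0$ and write $\Omega=\Omega_\varepsilon$. This domain is of finite type by \cite{DF78}.

\subsection{A covering of a tube around the triangle}
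For $\zeta\in\C^2$ put $\jz=(1+|\zeta|^2)^{1/2}$ and
\[
\ell_1=\zeta_1,\quad\ell_2=\zeta_2,\quad\ell_3=1-\zeta_1-\zeta_2,\quad\ell_{k+3}=\ell_k,\quad p=\ell_1\ell_2\ell_3.
\]
Let $T=\{|p|<10^{-3}\}$. At each point of $T$, some $|\ell_k|$ is less than $1/10$ and some is at least $1/3$. So the three sets
\[
V_k=T\cap\{|\ell_k|<1/3,\ |\ell_{k+1}|>1/4\}
\]
cover $T$ and have no common point. The \emph{collar} $J_k=V_k\cap V_{k+1}$ is bounded. On it $1/4<|\ell_{k+1}|<1/3<|\ell_{k+2}|$, so $\ell_k/p$ and its derivatives are bounded there.

Take a separate copy of $V_k$ for every $k\in\mathbb Z$, and glue $V_k$ to $V_{k+1}$ along $J_k$. This gives an infinite cyclic covering $\widetilde T\to T$, which is Stein because $T$ is. The generating deck transformation sends $V_k$ to $V_{k+3}$. From now on $V_k$ and $J_k$ are subsets of $\widetilde T$. Let $\Lambda_k\subset V_k\cup V_{k+1}$ be the lift of the line $\{\ell_k=0\}$. Consecutive lines $\Lambda_k$ and $\Lambda_{k+1}$ meet in one point.

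Choose a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ near $[0,1/4]$ and to $1$ near $[1/3,\infty)$. Put $\chi_k=(1-\chi(|\ell_k|))\chi(|\ell_{k+1}|)$ on $V_k$, and $\chi_k=0$ elsewhere. These functions form a smooth partition of unity on $\widetilde T$. Position along the covering is measured by
\[
\theta=\sum_kk\chi_k.
\]
We have $d\theta=0$ outside the collars, and $|d\theta|\lesssim|d\ell_{k+1}|$ on $J_k$.

Finally, put $h(\tau)=3\tau^2-2\tau^3$ and $u=\im\big(h(\ell_2)\overline{h(\ell_1)}\big)$.

\begin{lemma}\label{theta}
There is a holomorphic function $\Theta$ on $\widetilde T$ that increases by $1$ under the deck transformation and satisfies
\[
|u-\im\Theta|\lesssim|p|\jz^6,\qquad|\Theta-k/3|\lesssim\jz^6\qquad\text{on }V_k\cap\{|p|\le10^{-4}\}.
\]
\end{lemma}
\begin{proof}
Since $h(\tau)+h(1-\tau)=1$, the polynomial $e=h(\ell_1)+h(\ell_2)-1$ is divisible by $\ell_3$. Put
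\[
\Theta_2=0,\quad\Theta_3=h(\ell_2),\quad\Theta_4=1-h(\ell_1),\quad\Theta_{k+3}=\Theta_k+1.
\]
Then $\ell_k$ divides $\Theta_{k+1}-\Theta_k$. For $k=2,3,4$, the function $u-\im\Theta_k$ is the imaginary part of $h(\ell_2)\overline{h(\ell_1)}$, $h(\ell_2)\bar e$ and $e\overline{h(\ell_1)}$ respectively. Hence
\[
|u-\im\Theta_k|\lesssim|\ell_{k-1}\ell_k|\jz^4\lesssim|p|\jz^4\qquad\text{on }V_k.
\]

The form $\beta=p^{-1}\bar\partial(\sum_k\chi_k\Theta_k)$ is smooth, bounded, $\bar\partial$-closed and supported in the collars. It descends to $T$. Lemma \ref{hor} with $\varphi=4\log\jz$ gives $b$ on $T$ with $\bar\partial b=\beta$ and $\int_T|b|^2\jz^{-4}<\infty$. The function $b$ is holomorphic for large $|\zeta|$. If $|p(\zeta)|\le10^{-4}$, then $T$ contains the ball of radius $c\jz^{-2}$ about $\zeta$. By the mean value inequality, $|b|\lesssim\jz^6$ on $\{|p|\le10^{-4}\}$. Take $\Theta=\sum_k\chi_k\Theta_k-pb$.
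\end{proof}

We construct test functions in the same way. The differential of $\chi_{k+1}+\chi_{k+2}+\chi_{k+3}$ is supported in $J_k\cup J_{k+3}$, where $\ell_k/p$ is bounded. Solving $\bar\partial$ on $\widetilde T$, we obtain holomorphic functions
\[
f_k=(\chi_{k+1}+\chi_{k+2}+\chi_{k+3})\ell_k-pb_k,\qquad\int_{\widetilde T}|b_k|^2\jz^{-4}<\infty.
\]
Here $b_k$ is smooth, and it is holomorphic off the closures of those two collars. We take $f_{k+3}$ to be the translate of $f_k$, so that all bounds are uniform in $k$. Note that
\begin{equation}\label{fj}
f_j=\ell_j-pb_j\quad\text{on }\Lambda_k\cup J_k,\qquad j=k-1,\,k-2.
\end{equation}

\begin{lemma}\label{norm}
Let $R$ be large, $a>0$, $p_0\in\C$ and $|p_0|+a\le R^{-7}$. Let $T'=\{|p-p_0|<a,\ |\zeta|<R\}\subset T$, and let $\widetilde T'$ be its preimage in $\widetilde T$. Then
\[
\int_{\widetilde T'}|f_k|^2\lesssim a^2\log(R/a).
\]
\end{lemma}
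\begin{proof}
Consider the part of $T'$ where $|\ell_i|\le|\ell_j|\le|\ell_l|$, with $\{i,j,l\}=\{1,2,3\}$. There $|\ell_i|<1/10$. For fixed $\tau=\ell_j$, the function $p$ is quadratic in $\ell_i$, and $|\partial p/\partial\ell_i|=|\tau(\ell_l-\ell_i)|\asymp|\tau|\jz$. So the integral of $\jz^2$ over this slice is $\lesssim\min\{1+|\tau|^2,a^2/|\tau|^2\}$. Integrating over $|\tau|<3R$, we get
\[
\int_{T'}\jz^2\lesssim a^2\log(R/a).
\]
This takes care of the first term of $f_k$.

The function $b_k$ is bounded on the part of $V_{k-2}\cup\dots\cup V_{k+6}$ where $|\zeta|\le10$ and $|p|\le10^{-4}$. About every other point of $\widetilde T'$ it is holomorphic on a schlicht ball of radius $cR^{-2}$. The mean value inequality and Fubini's theorem give
\[
\int_{\widetilde T'}|b_k|^2\lesssim\operatorname{vol}(T')\Big(1+R^8\int_{\widetilde T\cap\{|\zeta|<2R\}}|b_k|^2\Big)\lesssim R^{12}\operatorname{vol}(T').
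\]
Since $|p|^2\le R^{-14}$ on $T'$, the lemma follows.
\end{proof}

\subsection{Local domains of comparison}
Let $s>0$ tend to $0$ and put $R=s^{-\eta}$. We write $O^*(s^m)$ for a quantity that is $O(s^mR^{C'})$ with an absolute exponent $C'$. Only finitely many such exponents occur below. We fix $\eta>0$ so small that every $O^*(s)$ that occurs is $o(1)$. Constants may depend on $\varepsilon$ and $\eta$, but not on $s$.

Choose $w_0$ with $|w_0+1|=1$ and $|w_0|=s$. Put
\[
\zeta=(z_1,z_2)/w_0,\qquad\omega=(\bar w_0+1)(w-w_0),\qquad v=s^{-6}(\omega,P,z_1P,z_2P,E).
\]
Then
\begin{equation}\label{exact}
r=2\re\omega+s^{12}|v|^2+\varepsilon U,\qquad P=w_0^3p(\zeta)+z_1z_2(w-w_0).
\end{equation}
The set
\[
\mathcal M=\{(\zeta,\omega)\in\widetilde T\times\C:|\zeta|<R,\ |p|<s^3R^4,\ |\omega|<s^6R^4\}
\]
is a covering of an open subset of $\C^3$. By \eqref{exact}, this open subset contains the compact set $\{|v|\le R^3\}$. On $\mathcal M$ we have
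\begin{equation}\label{v}
v=s^{-6}\big(\omega,\ w_0^3p,\ 0,\ 0,\ w_0^6E(\zeta,1)\big)+O^*(s),
\end{equation}
and, by Lemma \ref{theta},
\[
U=s^{10}u(\zeta)+O^*(s^{15})=s^{10}\im\Theta+O^*(s^{13}).
\]
Define on $\mathcal M$
\[
W=-2s^{-12}\omega+i\varepsilon s^{-2}\Theta,\qquad\varrho=\re W-|v|^2.
\]
Then
\begin{equation}\label{height}
-s^{-12}r=\varrho+o(1).
\end{equation}

The deck transformation adds $i\varepsilon s^{-2}$ to $W$. Hence $\{|v|\le R^3,\ |W|\le R^5\}$ is a compact subset of $\mathcal M$ that projects injectively to $\C^3$. We identify it with its image. In particular,
\[
\mathcal K=\{q\in\mathcal M:|W(q)|\le R^4,\ \varrho(q)\ge R\}
\]
is a compact subset of $\Omega$, on which $|v|\le R^2$. At each of its boundary points, $|W|=R^4$ or $\varrho=R$.

Fix $q\in\mathcal K$ and put $t=\varrho(q)\in[R,R^4]$. Define on $\mathcal M$
\[
S=W-W(q)-2\langle v-v(q),v(q)\rangle,\qquad G=3\Big(\frac St,\frac{v-v(q)}{\sqrt t}\Big),
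\]
and let $Q=\{|G|<1\}$. We have
\begin{equation}\label{heis}
\varrho=t+\re S-|v-v(q)|^2.
\end{equation}
On $Q$ we have $|v|\le2R^2$ and $|W|\le2R^4$. By \eqref{height} and \eqref{heis}, also $t/2<-s^{-12}r<2t$ there. So $Q$ is an open subset of $\Omega$, and $G$ maps it properly into the unit ball.

\begin{lemma}\label{local}
At $q$ we have $B\asymp B_Q\gtrsim|dS|/t+|dv|/\sqrt t$. Consequently, $|d\varrho|/\varrho+|dW|/|W|\lesssim B$ on $\mathcal K$.
\end{lemma}
\begin{proof}
On $\Omega$ put $\psi=(s^{-12}r-\frac14|v-v(q)|^2)/t$. This function is negative, and $\psi>-3$ on $Q$. By Lemma \ref{psc}, $\psi-|v|^2/(4t)$ is psh.

On $\Omega\cap\{\psi>-5\}$ we have $|v-v(q)|^2\le20t$, so $|v|\le R^3$. The pluriharmonic function $\re S$ is invariant under the deck transformation, so it is well defined on this set. By \eqref{height} and \eqref{heis}, $|\re S|\le30t$ there. For a large constant $C$, the function
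\[
\lambda=\max\{18(\re S/t)^2+C(\psi+3),\ 0\}
\]
vanishes where $-5<\psi\le-4$. It extends by zero to a uniformly bounded psh function on $\Omega$, and $\lambda-|G|^2$ is psh on $Q$. Lemma \ref{loc}(2) gives the first assertion.

At $q$ we have $d\varrho=\re dS$, $dW=dS+2\langle dv,v\rangle$ and $|W|\ge t+|v|^2$. This gives the second assertion.
\end{proof}

\subsection{The Bergman metric along the spiral}
\begin{lemma}\label{spiral}
Let $q\in\mathcal K$, and let $t$ and $S$ be as above.

(1) $|d\theta(X)|\lesssim B(q,X)$ for all $X$.

(2) If $\zeta(q)\in\Lambda_k$, $|\ell_{k+1}(q)|\le1$ and $X$ is tangent to $\Lambda_k\times\C$, then
\[
B(q,X)\lesssim|d\ell_{k+1}(X)|+|dS(X)|/t.
\]
\end{lemma}
\begin{proof}
In (1) we may assume that $\zeta(q)\in J_k$ for some $k$. So in both cases $\zeta(q)\in V_k\cup V_{k+1}$ and $|\zeta(q)|\le3$. By Lemma \ref{local} we may work with $B_Q$. Put $a=s^3\sqrt t$.

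\emph{Step 1: the shape of $Q$.} On $\mathcal M$ we have $\partial S/\partial\omega=-2s^{-12}(1+o(1))$, and $\omega$ ranges over a disk. So $(\zeta,S)$ maps $\mathcal M$ biholomorphically onto an open subset of $\widetilde T\times\C$. We use these coordinates. By \eqref{v},
\begin{equation}\label{outer}
Q\subset\{|\zeta|<R,\ |p-p(q)|<a,\ |S|<t\}.
\end{equation}
We claim that
\begin{equation}\label{inner}
Q\supset\{\zeta\in V_k\cup V_{k+1},\ |\zeta|<R^{1/20},\ |p-p(q)|<a/10,\ |S|<t/10\}.
\end{equation}
Indeed, for such $\zeta$ the point $(\zeta,\omega(q))$ lies in $\mathcal M$, and $S=O^*(s^{-2})$ at this point by Lemma \ref{theta}. So each value with $|S|<t/10$ is attained at some $\omega=\omega(q)+O^*(s^{10})$. There \eqref{v} gives $|v-v(q)|\le\sqrt t/10+O(R^{3/10})\le\sqrt t/5$. Hence $|G|<1$.

The Bergman metric is biholomorphically invariant, and it does not change when the norm is multiplied by a constant. So we may compute $B_Q$ from \eqref{berg} with the norm
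\[
\|f\|^2=\frac1{a^2t^2\log R}\int_Q|f|^2\,dV(\zeta)\,dV(S).
\]
Let $K$ be the corresponding kernel. Since $\log(R/a)\lesssim\log R$, Lemma \ref{norm} and \eqref{outer} give $\|f_j\|\lesssim1$ for all $j$.

\emph{Step 2: a pointwise bound.} Put $\tau=\ell_{k+1}$, $R_1=R^{1/40}$ and
\[
\Pi=\{\tau\in\C:R_1^{-1}<|\tau|<R_1,\ |\tau-1|>R_1^{-1}\}.
\]
For $\tau\in\Pi$ and $|p-p(q)|<a/10$, the equation $p=\ell_k\tau(1-\tau-\ell_k)$ has exactly one root $\ell_k=O^*(s^3)$. So $(p,\tau)$ are coordinates on an open subset of $V_k\cup V_{k+1}$ near $\Lambda_k$. In these coordinates $dV(\zeta)\asymp|\tau(1-\tau)|^{-2}dV(p)\,dV(\tau)$.

Let $\|f\|\le1$. Fix $p=p(q)$ and a value of $S$ with $|S|<t/20$. By \eqref{inner} and the mean value inequality in $(p,S)$, the function $F(\tau)=f/(\tau(1-\tau))$ satisfies
\[
\int_\Pi|F|^2\lesssim\log R_1.
\]
Write its Laurent decomposition as
\[
F=\sum_{j\ge1}c_j\tau^{-j}+\sum_{j\ge1}c_j'(\tau-1)^{-j}+\sum_{j\ge0}c_j''\tau^j.
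\]
We use the orthogonality of powers on the three annuli $R_1^{-1}<|\tau|<1/2$, $R_1^{-1}<|\tau-1|<1/2$ and $2<|\tau|<R_1$. It gives $|c_1|+|c_1'|\lesssim1$ and
\begin{gather*}
|c_j|^2+|c_j'|^2\lesssim jR_1^{2-2j}\log R_1\quad(j\ge2),\\
|c_j''|^2\lesssim(j+1)R_1^{-2j-2}\log R_1\quad(j\ge0).
\end{gather*}
Therefore
\begin{equation}\label{point}
|f|\lesssim1\quad\text{when }p=p(q),\ |S|<t/20\text{ and }|\tau|\in[\tfrac14,\tfrac13]\cup\{2\}.
\end{equation}

\emph{Step 3: proof of (2).} Here $p(q)=0$. By \eqref{inner}, $f$ is holomorphic on the bidisk $\{|\tau|\le2,\ |S|<t/20\}$ in $\Lambda_k\times\C$. It is bounded there by \eqref{point} and the maximum principle. So $|df(X)|\lesssim|d\tau(X)|+|dS(X)|/t$ at $q$. By \eqref{fj}, $f_{k-1}+f_{k-2}=1$ on $\Lambda_k$, so $K(q)\gtrsim1$. Now (2) follows from \eqref{berg}.

\emph{Step 4: proof of (1).} Here \eqref{point} gives $K(q)\lesssim1$. The function
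\[
f=f_{k-1}(q)f_{k-2}-f_{k-2}(q)f_{k-1}
\]
vanishes at $q$ and has bounded norm. So $|df|\lesssim B$ at $q$. On $J_k\cap\{|p|\le10^{-4}\}$, the functions $b_{k-1}$, $b_{k-2}$, $\ell_k/p$ and their first derivatives are bounded. Using \eqref{fj}, $\ell_{k-2}=\tau$ and $\ell_{k-1}=1-\tau-\ell_k$, we find
\[
df=d\tau+O(|dp|+|p||d\zeta|)\qquad\text{at }q.
\]
It remains to bound the error. Since $|dE(X)|\gtrsim\sigma^5|X|\gtrsim s^5|X|$, we have $|d\zeta|\lesssim|dv|$. Differentiating the second identity in \eqref{exact} then gives $|dp|\lesssim s^3|dv|$. Moreover $p=O^*(s^3)$, and $|dv|\lesssim R^2B$ by Lemma \ref{local}. So the error is $O^*(s^3)B$. Hence $|d\theta|\lesssim|d\tau|\lesssim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The first assertion is Lemma \ref{psc}. Since $\log R\to\infty$ as $s\to0$, it suffices to construct $\Phi$ on $[0,\log R]^2$ with constants independent of $s$.

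Let $\xi=(\xi_1,\xi_2)$ with $k\le\xi_1\le k+1$. Define $\Phi(\xi)=(\zeta,\omega)$ by
\[
\zeta\in\Lambda_k,\qquad\ell_{k+1}(\zeta)=k+1-\xi_1,\qquad W(\zeta,\omega)=R^2e^{\xi_2}.
\]
This map is continuous and piecewise smooth. Along it $p=0$, and both $\omega$ and $d\omega$ are $O^*(s^{10})$. By \eqref{exact}, $|v|+|dv|\lesssim1$ along $\Phi$. So $\varrho=W+O(1)$ and $\Phi$ takes values in $\mathcal K$. Also $|dS|\le|dW|+O(1)\lesssim t$ along $\Phi$. By Lemma \ref{spiral}(2), $\Phi$ is uniformly Lipschitz for $d_B$.

For the lower bound, take a curve in $\Omega$ from $\Phi(\xi)$ to $\Phi(\xi')$. There are two cases.

(a) The curve leaves $\mathcal K$. Before it does so, $\log|W|$ or $\log\varrho$ changes by at least $\log R-1$. By Lemma \ref{local}, its length is $\gtrsim\log R\gtrsim|\xi-\xi'|$.

(b) The curve stays in $\mathcal K$. Between its endpoints $\log|W|$ changes by $|\xi_2-\xi_2'|$. Since $|\theta(\Phi(\xi))-\xi_1|\le1$, the function $\theta$ changes by at least $|\xi_1-\xi_1'|-2$. By Lemmas \ref{local} and \ref{spiral}(1), the length is at least $c|\xi-\xi'|-C$.

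This proves the estimate. The two halves of the boundary of the square now give uniform quasi-geodesics with the same endpoints, whose Hausdorff distance tends to infinity as $s\to0$. The space $(\Omega,d_B)$ is complete, hence geodesic. By Lemma \ref{gromov}(2) it is not Gromov hyperbolic.
\end{proof}

\end{document}
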